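# All curvature invariants from stacked order intervals in causal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct causal-set operators for every polynomial invariant of the Riemann tensor and its covariant derivatives, in every dimension $d\ge2$. The operators count stacked order intervals with marked elements. We prove that their expectation values converge with an error bounded by any prescribed power of the discreteness scale. In four dimensions we give closed formulas for $R_{\mu\nu}R^{\mu\nu}$ and $R_{\mu\nu\kappa\lambda}R^{\mu\nu\kappa\lambda}$. After smearing, the operators converge on a single sprinkling of density $\rho$ at the rate $\rho^{-1/2+\gamma}$, for any $\gamma>0$. The exponent $1/2$ is optimal. The same rate holds for the corresponding higher-derivative actions.

## 1 Introduction and motivation

There are two reasons to seek curvature operators on causal sets: to write down actions, and to recover geometry from order and number.

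For actions, the starting point is the discrete d'Alembertian $B$, a sum over layers whose mean tends to $\Delta=\Box-\frac12R$ [1–5]. De Brito, Eichhorn and Pfeiffer [6] iterated $B$. They obtained $\Delta^n$, and hence invariants such as $R^2-2\Box R$, all built from the Ricci scalar. They left open the construction of operators for $R_{\mu\nu}R^{\mu\nu}$ and $R_{\mu\nu\kappa\lambda}R^{\mu\nu\kappa\lambda}$. The absence of such operators, and of discrete Weyl scalars, is still noted in recent work [7, 8].

For reconstruction, timelike Ricci curvature has been approached through chain counts [9] and optimal transport [10], and the Riemann tensor through discrete partial derivatives [11]. The strongest result we know is due to Madsen [12]. He reconstructs charts and parallel transport, and proves that the Riemann tensor is recovered uniformly from one sample. This gives consistent estimates of its algebraic invariants as well. His error budget is of order $r^{1/2}$, where $r$ is the length of a transport step. With $r$ above the discreteness scale, this is no smaller than $\rho^{-1/(2d)}$.

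We improve on both lines of work.

1. Every polynomial curvature tensor, with any number of covariant derivatives, is the continuum limit of a fixed linear combination of pattern counts (Theorems 1 and 2).
2. On a single sprinkling, smeared versions of these counts have error $O(\rho^{-1/2+\gamma})$ (Theorem 3). In four dimensions the exponent is thus arbitrarily close to $1/2$, compared with at most $1/8$ in the budget above. No estimator can exceed $1/2$ (Proposition 2).
3. Every polynomial curvature Lagrangian has a discrete action that converges at this rate (Theorem 4).

The idea is that iterated d'Alembertians sum over chains. Any two elements of a chain bound an interval, whose volume can be counted. Inserting these volumes allows indices to be contracted without a tangent space.

Sec. 2 fixes notation and Sec. 3 introduces the operators. Sec. 4 treats curvature-squared terms and Sec. 5 all orders. Sec. 6 concerns single causal sets and the action, and Sec. 7 concludes. Three technical proofs are in the appendices.

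## 2 Brief review of causal sets

A causal set is a locally finite partial order. Let $(\mathcal M,g)$ be a smooth globally hyperbolic spacetime of dimension $d\geq2$. We use signature $(-,+,\dots,+)$, with $R>0$ in de Sitter space, and measure lengths in a fixed unit.

A sprinkling $C$ is a Poisson process of density $\rho=\ell^{-d}$, ordered by the causal relation. We write $\langle\cdot\rangle$ for its expectation. Points at which an operator is evaluated are added to $C$.

The open order interval between $y\prec x$ is $(y,x)$. It contains $|(y,x)|$ elements and has spacetime volume $V(y,x)$. We set $V(y,x)=0$ unless $y\prec x$. In Minkowski space $V=\zeta\tau^d$, where $\tau$ is proper time and $\zeta=\pi/24$ for $d=4$.

Normal coordinates at $x$ are denoted by $v$, so that $\tau^2=-\eta(v,v)$. The flat d'Alembertian in $v$ is $\Box_\eta$.

A *curvature tensor* is a constant linear combination of partial or complete contractions of products of $g^{-1}$, the Riemann tensor and its covariant derivatives. We raise all its free indices. A *curvature invariant* is a curvature tensor of rank zero.

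## 3 Chain operators and their continuum limit

### 3.1 Interval volumes

We will differentiate volumes many times, also at the light cone. The following lemma, proved in App. A, permits this.

**Lemma 1.** *Every point has a neighbourhood $U'$ with a smooth, positive, symmetric function $f$ on $U'\times U'$ such that $f(x,x)=1$ and*
$$V(y,x)=\zeta\,\tau^d f(x,y)\qquad(y\prec x).$$

We take $U'$ causally convex and inside a convex normal neighbourhood. An open causally convex set $U$ with compact closure in such a $U'$ is called *small*.

The known expansion of the volume [13] gives $f=1+f_2+O(|v|^3)$, where
$$f_2=\frac{d}{24(d+1)}\Big(R_{\mu\nu}v^\mu v^\nu+\frac{R\,\eta(v,v)}{d+2}\Big).\tag{1}$$

Put $\nu=1$ for even $d$, $\nu=2$ for odd $d$, and $m=\nu d/2$. Then
$$S=\zeta^\nu(\tau^2)^m f^\nu\tag{2}$$
is smooth and symmetric on $U'\times U'$. It equals $V^\nu$ on related pairs.

### 3.2 A d'Alembertian of arbitrary accuracy

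Operators with additional layers were studied in [3, 4]. We use this freedom to remove error terms. Fix an integer $N\ge1$, let $J=N+\lceil d/2\rceil$, and define
$$Q(z)=\kappa\prod_{j=1}^{J}(j-z)\prod_{\substack{0\le k\le N\\k\ne1}}\Big(\frac d2+k-z\Big),\qquad
\kappa=\frac{-4d\,\zeta^{1+2/d}}{\pi^{d/2-1}\,\Gamma(1+\frac2d)\,\Gamma(J-\frac d2)\,\Gamma(N)}.$$
The layer coefficients are
$$c_i=\sum_{j=0}^i(-1)^j\binom ij Q(-dj/2).$$
They vanish for $i>J+N$, the degree of $Q$. Comparing power series shows that
$$\mathcal P(u):=e^{-u}\sum_ic_i\frac{u^i}{i!}=Q\Big(-\frac d2u\partial_u\Big)e^{-u}.\tag{3}$$

Following Sorkin [1], we introduce a smearing scale $\ell\le\xi\le1$ and put $\epsilon=(\ell/\xi)^d$. Define
$$D\phi(x)=\frac{\epsilon}{\xi^{2}}\sum_{y\prec x}\omega\big(|(y,x)|\big)\phi(y),\qquad
\omega(k)=\sum_ic_i\binom ki\epsilon^i(1-\epsilon)^{k-i}.\tag{4}$$
For $\xi=\ell$ we have $\omega(k)=c_k$, and $D$ involves finitely many layers. If $k$ is Poisson with mean $\rho V$, then $\langle\omega(k)\rangle=\mathcal P(\xi^{-d}V)$. The mean of $D$ is therefore
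$$\bar D\phi(x)=\xi^{-d-2}\int_{J^-(x)}\mathcal P\big(\xi^{-d}V(y,x)\big)\,\phi(y)\,d\mathrm{vol}(y).$$

Iterating $\bar D$ requires control of derivatives of the remainder, uniformly in $\xi$.

**Lemma 2.** *For $\phi$ supported in a fixed compact subset of $U'$,*
$$\|\bar D\phi-\Delta\phi\|_{C^k}\le \mathrm{const}\cdot\xi^{2N-1}\|\phi\|_{C^{k+2J}}$$
*on compact subsets of $U'$. The function $\phi$ may also depend on $x$ and on further parameters, which are then included in the norms.*

*Proof.* Put $\psi_z(v)=f^{-2z/d}\sqrt{|g|}\,\phi$. Insert the Mellin representation of $e^{-u}$ into (3). For $0<\operatorname{Re}z<1$ this gives
$$\bar D\phi(x)=\frac2d\int\frac{dz}{2\pi i}\,\xi^{2z-d-2}\zeta^{-2z/d}\,\Gamma(2z/d)\,Z(z),\qquad Z(z)=Q(z)\int\tau^{-2z}\psi_z\,d^dv .\tag{5}$$
The $v$-integral runs over the flat past cone.

The Riesz distributions on this cone are
$$\mathcal R_\alpha=\frac{\tau^{\alpha-d}}{2^{\alpha-1}\pi^{d/2-1}\,\Gamma(\frac\alpha2)\,\Gamma(\frac{\alpha-d}2+1)}.$$
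They are entire in $\alpha$ and satisfy $-\Box_\eta\mathcal R_{\alpha+2}=\mathcal R_\alpha$ and $\mathcal R_0=\delta$ [14, Sec. 1.2]. Consequently
$$Z(z)=\kappa\,2^{d-1-2z}\pi^{d/2-1}\,\frac{\Gamma(J+1-z)\,\Gamma(\frac d2+N+1-z)}{\frac d2+1-z}\,\mathcal R_{d-2z}[\psi_z].\tag{6}$$
Applying the recursion $J$ times gives the alternative form
$$Z(z)=\frac{\kappa\,4^{-J}\int\tau^{2J-2z}(-\Box_\eta)^J\psi_z\,d^dv}{(\frac d2+1-z)\prod_{k=N+1}^{J-1}(\frac d2+k-z)}.\tag{7}$$

In the strip $0<\operatorname{Re}z\le\frac d2+N+\frac12$, the integral in (7) converges absolutely and the only pole is $z=\frac d2+1$. Away from this pole, $Z$ and its parameter derivatives up to order $k$ are bounded by $\|\phi\|_{C^{k+2J}}$ times a polynomial in $|z|$. The factor $\Gamma(2z/d)$ decays exponentially along vertical lines. We may therefore move the contour to the right edge of the strip, where the integral is $O(\xi^{2N-1})$ in $C^k$.

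By (6), $\mathcal R_{-2}=-\Box_\eta\delta$ and the choice of $\kappa$, the pole contributes $\Box_\eta\psi_{d/2+1}(0)$. Now use (1) and $\sqrt{|g|}=1-\frac16R_{\mu\nu}v^\mu v^\nu+\dots$ to find
$$\Box_\eta\psi_{d/2+1}(0)=\Box\phi-\frac R3\phi-\frac{d+2}{d}\cdot\frac{d\,R}{6(d+2)}\phi=\Delta\phi.\qquad∎$$

### 3.3 Stacked intervals with marked elements

Fix points $q_1,\dots,q_k\preceq p\prec x$ in a small set. We call $p$ and the $q_a$ *anchors*. The element $p$ is an infrared cutoff, replacing the compact support of the field in [5, 6]. The $q_a$ are needed only for tensors.

A *chain monomial* of length $n\ge0$ is a product of factors $S(y_i,y_j)$ with $0\le i<j\le n$, and $S(q_a,y_i)$. The empty product is allowed. A *chain polynomial* $F$ is a linear combination of such monomials, and $n_F$ is their largest length.

A monomial defines the differential operator
$$W_F\phi(x)=\Big[\Delta_{y_1}\cdots\big[\Delta_{y_n}\big(F\,\phi(y_n)\big)\big]_{y_n=y_{n-1}}\cdots\Big]_{y_1=y_0=x}.\tag{8}$$
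We extend this linearly. For $F=1$ it is the operator $\Delta^n$ of [6].

To discretize (8), put $K=2Jn_F+1$ and $L=K+2n_F$, and define the cutoff
$$h(y)=\sum_{j=K}^L\binom Lj V(p,y)^j\big(V(p,x)-V(p,y)\big)^{L-j}.\tag{9}$$
Multiply each monomial of $F$ by $h(y_n)$, substitute $S=V^\nu$ and expand. Each term is a constant times a product $V(I_1)\cdots V(I_M)$. The endpoints of the intervals $I_b$ are anchors or chain elements. Replace each such product by
$$\frac{\epsilon^n\ell^{dM}}{\xi^{2n}}\sum_{p\prec y_n\prec\dots\prec y_1\prec x}\ \ \sum_{z_1\in I_1,\dots,z_M\in I_M}\ \prod_{i=1}^n\omega(k_i).\tag{10}$$
The *marked elements* $z_b$ are distinct from each other, from the chain and from the anchors. The number $k_i$ counts the **unmarked** elements of $(y_i,y_{i-1})$.

Call the result $O_F(x)$. It depends only on the order. For $\xi=\ell$, it is a finite linear combination of counts of the stacked intervals of [6], now carrying marks.

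**Proposition 1.** *Uniformly in $\ell\le\xi\le1$ and in the positions of $x$ and the anchors in a small set,*
$$\langle O_F(x)\rangle=V(p,x)^L\,(W_F1)(x)+O(\xi^{2N-1}).\tag{11}$$

The proof is in App. B. The prefactor is itself the mean of a count, namely $\ell^{dL}$ times the number of ordered $L$-tuples of distinct elements of $(p,x)$. It remains to choose $F$.

## 4 The curvature-squared operators

In this section $d=4$, so $S=V$. Consider the six chain monomials
$$F_k=\frac{\big(3S(y_0,y_{2k+2})/2\pi\big)^k}{(2k+1)!\,(2k+2)!}\quad(\text{length }2k+2,\ \ k=0,\dots,4),\qquad F_*=\frac{S(y_0,y_3)}{24\pi}\quad(\text{length }4).$$
Put $a_k=W_{F_k}1$ and $a_*=W_{F_*}1$. The case $k=0$ reproduces the result of [6], since $8a_0=R^2-2\Box R$.

**Theorem 1.** *In four dimensions,*
$$\begin{aligned}
R^2&=\tfrac{18}5(4a_0-a_*),\\
\Box R&=\tfrac12R^2-4a_0,\\
R_{\mu\nu}R^{\mu\nu}&=\tfrac{225}{16}(a_0-4a_1+6a_2-4a_3+a_4)-\tfrac{11}6R^2,\\
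R_{\mu\nu\kappa\lambda}R^{\mu\nu\kappa\lambda}&=180(5a_0-10a_1+10a_2-5a_3+a_4)+R_{\mu\nu}R^{\mu\nu}-10R^2+9\Box R .
\end{aligned}\tag{12}$$
*Thus every four-derivative invariant, including the Weyl-squared and Gauss–Bonnet terms, equals $W_F1$ for an explicit combination $F$ of these six monomials.*

The proof adapts the formulas of Polterovich and Weingart [15], which express heat coefficients through powers of the Laplacian acting on powers of the distance. We use volumes in place of distances. The unknown fourth-order terms of $f$ will drop out.

*Proof.* Apply the local heat expansion of $\Delta$ to a test function $\psi$ and compare powers of the heat parameter. This gives
$$\frac{\Delta^n\psi(x)}{n!}=\sum_{j=0}^n\frac{\Box_\eta^{\,n-j}(b_j\psi)(0)}{(n-j)!},\tag{13}$$
where $b_j(v)$ is the $j$-th heat coefficient, including the van Vleck factor, multiplied by $\sqrt{|g|}$. Eq. (13) is a polynomial identity in $g^{-1}$ and the jets of $g$ and $\psi$, so it holds in every signature. The standard values [16], for the potential $-R/2$, are
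$$b_0=1-\tfrac1{12}R_{\mu\nu}v^\mu v^\nu+\dots,\qquad b_1(0)=-\tfrac13R,$$
$$b_2(0)=\tfrac1{180}\big(R_{\mu\nu\kappa\lambda}R^{\mu\nu\kappa\lambda}-R_{\mu\nu}R^{\mu\nu}\big)+\tfrac1{18}R^2-\tfrac1{20}\Box R .\tag{14}$$

Write $r^2=\eta(v,v)$ and
$$u^{(i)}=\frac{\Box_\eta^iu(0)}{4^i\,i!\,(i+1)!}.$$
In Euclidean signature, $u^{(i)}$ is the coefficient of $r^{2i}$ in the spherical average of $u$. Hence $(r^{2l}u)^{(l+i)}=u^{(i)}$, again in every signature. Inserting $\psi=r^{4k}f^k$ and $n=2k+2$ in (13) yields
$$a_k=16(2k+2)(2k+3)\,(b_0f^k)^{(2)}+4(2k+2)\,(b_1f^k)^{(1)}+b_2(0).\tag{15}$$

Since $f$ has no linear term, $(b_1f^k)^{(1)}$ is linear in $k$. Likewise $(b_0f^k)^{(2)}$ is quadratic in $k$, with leading coefficient $\frac12(f_2^2)^{(2)}$. So (15) is a polynomial in $k$ of degree at most four. Its value at $k=-1$ is $b_2(0)$, and Lagrange extrapolation gives
$$5a_0-10a_1+10a_2-5a_3+a_4=b_2(0).\tag{16}$$

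The coefficient of $k^4$ is $32(f_2^2)^{(2)}$, where $f_2=Rr^2/180+R_{\mu\nu}v^\mu v^\nu/30$. The spherical averages of $R_{\mu\nu}v^\mu v^\nu$ and of its square are $Rr^2/4$ and $(R^2+2R_{\mu\nu}R^{\mu\nu})r^4/24$. Therefore
$$a_0-4a_1+6a_2-4a_3+a_4=768\,(f_2^2)^{(2)}=\tfrac8{675}\big(11R^2+6R_{\mu\nu}R^{\mu\nu}\big).\tag{17}$$

Finally, (13) with $n=3$ gives
$$\tfrac1{576}\Delta^3(r^4f\phi)(x)=16(b_0f\phi)^{(1)}+b_1(0)\phi=2\Delta\phi+\tfrac59R\phi .$$
Taking $\phi=\Delta1=-R/2$ shows that $a_*=4a_0-\frac5{18}R^2$. Together with (14), (16) and (17), this proves (12). ∎

As an analytic check, take de Sitter space of unit radius. There $V=\frac{4\pi}3\big(2\ln\cosh\frac\tau2-\tanh^2\frac\tau2\big)$, so $f=1+\frac16r^2+\frac{11}{480}r^4+\dots$. Also
$$\Delta r^{2j}=4j(j+1)r^{2j-2}-(2j+6)r^{2j}-\tfrac{2j}{15}r^{2j+2}+\dots$$
Direct iteration, without (13), gives
$$(a_0,\dots,a_4)=\big(18,\tfrac{43}3,\tfrac{42}5,33,\tfrac{2134}{15}\big),\qquad a_*=32 .$$
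The four lines of (12) return $144$, $0$, $36$ and $24$, which are the correct values.

## 5 Generalization to all curvature tensors

**Theorem 2.** *Let $d\ge2$ and let $T$ be a curvature tensor of rank $k$. There is a chain polynomial $F$, depending only on $T$ and $d$, such that*
$$W_F1=T\big(dS(q_1,\cdot),\dots,dS(q_k,\cdot)\big).$$
*In particular, for every curvature invariant $\mathcal I$ and every $N$, the unsmeared operator satisfies*
$$\langle O_F(x)\rangle=V(p,x)^L\,\mathcal I(x)+O(\ell^{2N-1}).$$

If $d$ anchors lie sufficiently close to $x$, in fixed independent timelike directions, the functions $S(q_a,\cdot)$ are coordinates near $x$. The theorem then gives all components of $T$.

The proof is constructive and uses only the leading term of $S$. Its expressions for gradients and Hessians in terms of $\Box$ come from the Bakry–Émery calculus [17].

*Proof.* Temporarily allow chain monomials to contain factors $u(y_i)$, for arbitrary smooth functions $u$. Call a multilinear differential expression $E(u_1,\dots,u_k)$ *realizable* if, for some universal $F$, the operator $W_F$ is **multiplication by** $E(u_1,\dots,u_k)$. Here each $u_a$ must occur once in each monomial. The expression $u$ is realized by a chain of length zero.

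*Step 1: products and substitution.* Linear combinations of realizable expressions are realizable. So are products, because concatenating chains composes their operators.

We may also substitute a realizable expression $E'$ for an argument $u$. If $u$ sits at $y_i$, insert the chain for $E'$ directly below $y_i$. Hang the rest of the old chain from its lowest element, and leave all other factors attached to their old elements. The inserted chain acts as multiplication by $E'(y_i)$, as required.

*Step 2: inserting $S$.* The expression $E$ is a bidifferential operator in $u_1,u_2$. It therefore acts on any smooth function of two points. Its value on $S$ is realizable: replace $u_1(y_i)u_2(y_j)$ by $S(y_i,y_j)$.

Indeed, the identity $W_F\phi=E\phi$ involves only finitely many derivatives. It extends from products $u_1(y)u_2(z)$ to all smooth functions of $(y,z)$. The new factors are admissible because $S$ is symmetric and vanishes on the diagonal.

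*Step 3: the d'Alembertian of a function.* By (2),
$$\Box_z^{m-1}S(y,z)=\tfrac s2\,\eta(v,v)+O(|v|^3),\qquad s=2(-1)^m\zeta^\nu\prod_{b=2}^m2b(2b+d-2)\ne0,\tag{18}$$
where $z=\exp_yv$.

The operator $\Delta^{m-1}[\Delta,[\Delta,u]]$ is a combination of chains of length $m+1$. It has order $2m$ and principal part $4(\nabla^\mu\nabla^\nu u)\nabla_\mu\nabla_\nu\Box^{m-1}$. Multiply these chains by $S(y_0,y_{m+1})$. Since $S$ vanishes to order $2m$ on the diagonal, all $2m$ derivatives must act on it. By (18), the resulting operator is multiplication by $4s\,\Box u$. Hence $\Box u$ is realizable.

Step 1 now realizes
$$\{u,a\}:=\nabla u\cdot\nabla a=\tfrac12\big(\Box(ua)-u\Box a-a\Box u\big)$$
and
$$(\nabla\nabla u)(da,db)=\tfrac12\big(\{a,\{u,b\}\}+\{b,\{u,a\}\}-\{u,\{a,b\}\}\big).$$

*Step 4: traces.* Call a contravariant tensor $T$ realizable if $T(du_1,\dots,du_k)$ is. We allow $T$ to depend multilinearly and differentially on further functions. Thus $g^{-1}$, $\nabla u$ and $\nabla\nabla u$ are realizable, and so are tensor products and index permutations of realizable tensors.

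To contract two slots, substitute $\Box^{m-1}u_2$ for $u_2$ and apply Step 2. By (18),
$$\nabla^y_\mu\nabla^z_\nu\,\Box_z^{m-1}S(y,z)\big|_{y=z}=-s\,g_{\mu\nu}.$$
The result is $-s$ times the trace of $T$ over those slots.

*Step 5: covariant derivatives.* The Leibniz rule reads
$$(\nabla T)(da,du_1,\dots,du_k)=\{a,T(du_1,\dots,du_k)\}-\sum_iT(du_1,\dots,\nabla_{\nabla a}du_i,\dots,du_k).$$
Each term of the sum is a trace of $T\otimes\nabla\nabla u_i$, evaluated on the remaining differentials. So $\nabla T$ is realizable whenever $T$ is.

In particular $\nabla\nabla\nabla u$ is realizable. Antisymmetrizing its first two slots gives the Riemann tensor with $du$ in its last slot. Steps 4 and 5 then give every curvature tensor. Set $u_a=S(q_a,\cdot)$ and apply Proposition 1. ∎

## 6 Single causal sets and the higher-derivative action

### 6.1 Convergence without an ensemble average

Let $\Omega\subset\mathcal M$ be open, relatively compact and causally convex, and let $C$ be sprinkled into $\Omega$. Fix a finite cover of $\overline\Omega$ by small sets. In this section, *with high probability* means with probability at least $1-e^{-c\rho^\gamma}$ for some $c>0$ and all large $\rho$.

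**Theorem 3.** *Fix $F$ and $0<\gamma<\frac12$. Put $A=(d+2)n_F+d$, and choose*
$$\xi=\rho^{-\gamma/(2A)},\qquad(2N-1)\gamma\ge A.$$
*With high probability,*
$$\big|O_F(x)-V(p,x)^L\,(W_F1)(x)\big|\le\mathrm{const}\cdot\rho^{-1/2+\gamma}$$
*simultaneously for all elements $q_a\preceq p\prec x$ of $C$ that lie in a common set of the cover.*

The proof is in App. C. The fluctuations are of order $\xi^{-A}\rho^{-1/2}$, and $A$ does not depend on $N$. Adding layers therefore reduces the bias without changing the exponent of the noise.

The exponent $1/2$ cannot be increased.

**Proposition 2.** *Let $\mathcal I$ be homogeneous of order $2j>0$ in derivatives, with $\mathcal I(x)\neq0$. Put $\sigma=(\rho\,\mathrm{vol}\,\Omega)^{-1/2}$ and $g'=(1+\sigma)^{2/d}g$. There is $c>0$ such that, for large $\rho$, every estimator of $\mathcal I(x)$ errs by at least $c\rho^{-1/2}$ with probability at least $\frac14$, for one of the metrics $g,g'$.*

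*Proof.* This is Le Cam's two-point argument. Given the number of elements, the two sprinklings have the same law. Their relative entropy is thus
$$\rho\,\mathrm{vol}\,\Omega\,\big[(1+\sigma)\ln(1+\sigma)-\sigma\big]\le\tfrac12 .$$
By Pinsker's inequality, their total variation distance is at most $\frac12$. The two values of the invariant are $\mathcal I(x)$ and $(1+\sigma)^{-2j/d}\mathcal I(x)$, which differ by order $\rho^{-1/2}$. The event that the estimator is closer to the first value cannot have probability above $\frac34$ for $g$ and below $\frac14$ for $g'$. ∎

### 6.2 The action

The anchor $p$ can be selected from the order alone. Define
$$\hat t(x)=\ell^d\,|\{y\in C:y\prec x\}|,\qquad t(x)=\mathrm{vol}(J^-(x)\cap\Omega).$$
Fix $\delta>0$. Among the elements $p\prec x$ with $\hat t(x)-\hat t(p)\le\delta$, choose one that maximizes $|(p,x)|$.

Let $\mathcal I=W_F1$ be a curvature invariant, and take $\xi$ and $N$ as in Theorem 3. Set
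$$\hat{\mathcal I}(x)=\frac{O_F(x)}{(\ell^d|(p,x)|)^L},\qquad\mathcal S[C]=\ell^d\sum_{x\in C}\vartheta\big(\hat t(x)\big)\,\hat{\mathcal I}(x).\tag{19}$$
We average over ties, and put $\hat{\mathcal I}=0$ if no eligible interval is nonempty. The profile $\vartheta$ is a Lipschitz function that vanishes on $[0,t_0]$ for some $t_0>0$. It removes a layer at the past boundary.

**Theorem 4.** *For each $t_0>0$ and every sufficiently small fixed $\delta$, with high probability,*
$$\max_{\hat t(x)\ge t_0}\big|\hat{\mathcal I}(x)-\mathcal I(x)\big|=O(\rho^{-1/2+\gamma}),\qquad
\mathcal S[C]=\int_\Omega\vartheta(t)\,\mathcal I\,d\mathrm{vol}+O(\rho^{-1/2+\gamma}).$$

The region $\Omega$ need not be small and may contain caustics. For example, Theorems 1 and 4 give a discrete action for general quadratic gravity.

*Proof.* Poisson tail bounds and the union bound of App. C show that, with high probability, all $\hat t(x)$ and all $\ell^d|(p,x)|$ lie within $\rho^{\gamma-1/2}$ of $t(x)$ and $V(p,x)$. The function $t$ is continuous, because the causal relation is closed and boundaries of causal pasts have measure zero. The relevant elements $x$ thus lie in the compact set
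$$X=\{x\in\overline\Omega:t(x)\ge t_0/2\}.$$

*The anchor is close to $x$.* Each $x\in X$ has some $z\in\Omega$ in its chronological past. The timelike interior of $(z,x)$ lies in $\Omega$ by causal convexity, and it has $x$ in its closure. If $p\prec x$, then $J^-(p)$ is closed and omits $x$. It therefore omits an open part of this interval, so $t(p)<t(x)$.

The pairs $(p,x)\in\overline\Omega\times X$ with $p\preceq x$ that lie in no common set of the cover form a compact set disjoint from the diagonal. On it, $t(x)-t(p)$ has a positive lower bound. Take $\delta$ less than half this bound. Then Theorem 3 applies to every eligible pair.

*The interval is not too thin.* For $x\in X$, choose a point of the timelike interior of $(z,x)$ so close to $x$ that its value of $t$ exceeds $t(x)-\delta/2$. This inequality persists when both points vary in small neighbourhoods, and the volume between them stays bounded below. Finitely many of the neighbourhoods of the upper points cover $X$. With high probability, each corresponding lower neighbourhood contains an element of $C$. Hence the maximizing $p$ has $V(p,x)$ bounded below, uniformly in $x$ and $\rho$.

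Dividing the estimate of Theorem 3 by the denominator in (19) gives the first claim. Since $\vartheta$ is Lipschitz, $\mathcal S[C]$ then differs from $\ell^d\sum_x\vartheta(t(x))\mathcal I(x)$ by $O(\rho^{\gamma-1/2})$. This is a Poisson sum of a fixed bounded function. By the Chernoff bound, it lies within $\rho^{\gamma-1/2}$ of the integral with high probability. ∎

## 7 Conclusions and outlook

Stacked order intervals encode every polynomial curvature tensor once marked elements are allowed. This answers the question raised in [6]. With smearing and enough layers, a single causal set determines each curvature invariant with the optimal exponent of convergence.

The results have several limitations. The unsmeared operators are controlled only in the mean. All operators use an infrared anchor, and the action omits a boundary layer. Our concentration proof is specific to Poisson sprinklings, whereas [12] also covers deterministic samples satisfying counting conditions. Finally, the number of layers and of metric derivatives entering the constants grows as $\gamma\to0$. We make no claim about accuracy at densities that can be simulated.

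It would be useful to find shorter chains for Theorem 1, and to study how the new terms affect the phase diagram of causal sets.

## Appendix A. Smoothness of the interval volume

We prove Lemma 1 by flattening two light cones at once, using Moser's deformation method [18].

**Setup.** Choose a smooth orthonormal frame, and write $y=\exp_xv$ and $z=\exp_xw$. The point $x$ is a smooth parameter throughout. Put
$$a=\tau^2(x,z)=-\eta(w,w),\qquad \beta_0=-\eta(w-v,w-v),\qquad \beta_1=\tau^2(y,z),\qquad E=\beta_1-\beta_0 .$$
Then $E=O(|(v,w)|^3)$. If $v\wedge w=0$, the three points lie on one geodesic, so $E=0$. At such points the Gauss lemma also gives $\partial_wE=0$.

Let $L_A=w_\mu\partial_\nu-w_\nu\partial_\mu$ be the Lorentz generators acting on $w$, with $A=(\mu<\nu)$. Then
$$L_Aa=0,\qquad L_A\beta_0=m_A:=2(w_\mu v_\nu-w_\nu v_\mu).$$

**Division.** Every smooth function vanishing on $\{v\wedge w=0\}$ is a smooth combination of the minors $m_A$. To see this, we use Malgrange's theorem [19, Ch. VI, Thm. 1.1]. A smooth function belongs to the ideal generated by finitely many real-analytic functions if, at every point, its Taylor series belongs to the corresponding ideal of formal power series.

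Off the zero set there is nothing to check. At its points with $(v,w)\ne0$, the zero set is a submanifold with $d-1$ of the minors as defining functions, and Hadamard's lemma applies.

At $v=w=0$, expand in $x$ and into homogeneous polynomials in $(v,w)$. The zero set is a cone, so each polynomial vanishes on all real $2\times d$ matrices of rank at most one. It then vanishes on the complex ones too. It therefore lies in the ideal of $2\times2$ minors, which is prime.

We can thus write, with summation over repeated indices,
$$E=e^Am_A,\qquad L_AE=\Lambda_A{}^Bm_B,$$
where $e$ and $\Lambda$ are smooth. Both vanish at $v=w=0$, because the left-hand sides are of third order and the minors are linearly independent.

**Flattening.** For $0\le t\le1$, put $\beta_t=\beta_0+tE$ and
$$X_t=-e^B\big[(1+t\Lambda)^{-1}\big]_B{}^AL_A .$$
Then $X_ta=0$ and $X_t\beta_t=-E$. For small $v$ and $w$, the flow exists up to $t=1$. It gives a smooth family of local diffeomorphisms $\Phi$ in $w$ with
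$$a\circ\Phi=a,\qquad\beta_1\circ\Phi=\beta_0,\qquad\Phi(0)=0.$$
Moreover $\partial_w\Phi=1$ at $v=w=0$.

Let $v$ be timelike, and let $\mathcal C$ be the open half of the cone $\{a>0\}$ that contains it. The flow preserves $\mathcal C$. The flat diamond between $0$ and $v$ is the component of $\mathcal C\cap\{\beta_0>0\}$ with $0$ in its closure. Its closure is compact in the domain of $\Phi$. Its image is therefore the corresponding component of $\mathcal C\cap\{\beta_1>0\}$, which is the timelike interval between $x$ and $y$.

Hence $V/(\zeta\tau^d)$ is the average, over the flat diamond, of the smooth function
$$\mathcal J(x,v,w)=\sqrt{|g|}(\Phi)\,\det\partial_w\Phi,\qquad\mathcal J(x,0,0)=1.$$

**Averaging.** Cut off $\mathcal J$ in $w$ outside the region of interest and take its Fourier transform.

A uniform point of the flat diamond has the form $tv+\varrho(t)\tau u$, where $\varrho(t)=\min(t,1-t)$. Here $t\in[0,1]$ has density proportional to $\varrho^{d-1}$, and $u$ is uniform in the unit ball of $v^\perp$. The average of $e^{ik\cdot w}$ is therefore
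$$\mathbb E_t\Big[e^{itk\cdot v}\,j_{d-1}\Big(\varrho(t)^2\big[\tau^2\eta^{-1}(k,k)+(k\cdot v)^2\big]\Big)\Big],\tag{20}$$
where $j_n(|k|^2)$ is the characteristic function of the uniform distribution on the unit $n$-ball.

The argument of $j_{d-1}$ is polynomial in $v$, and it is nonnegative for timelike $v$. The function $j_n$ is entire, with $j_n'=-j_{n+2}/(2n+4)$. All its derivatives are thus bounded on $[0,\infty)$.

Multiply $j_{d-1}$ by a smooth cutoff equal to $1$ on $[0,\infty)$ and to $0$ below $-1$. Then (20) is smooth for all $v$, and each $v$-derivative grows at most polynomially in $k$. Pairing it with the rapidly decreasing transform of $\mathcal J$ gives a smooth function $f$ with $f(x,x)=1$.

This $f$ represents the volume for both time orientations of $v$. Symmetrizing it in $x$ and $y$ therefore preserves the volume formula. Shrinking the neighbourhood makes it positive. ∎

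## Appendix B. Expectation values of the chain operators

The multivariate Mecke formula [20, Thm. 4.4] states that, for a Poisson process,
$$\Big\langle\sum_{x_1,\dots,x_r\ \text{distinct}}G\big(x_1,\dots,x_r;C\setminus\{x_1,\dots,x_r\}\big)\Big\rangle=\rho^r\int\big\langle G(x_1,\dots,x_r;C)\big\rangle\prod_id\mathrm{vol}(x_i).$$
Apply it to the chain and the marks in (10). The intervals $(y_i,y_{i-1})$ are disjoint, and marks are not counted in $k_i$. Inside the integral, the $k_i$ are therefore independent Poisson variables whose laws do not depend on the marks.

Each weight averages to $\mathcal P(\xi^{-d}V(y_i,y_{i-1}))$, and each mark integrates to $\rho V(I_b)$. For a monomial $F$ of length $n$, the mean is thus exactly the expression (8), with each $\Delta$ replaced by $\bar D$ and with $\phi=h$.

All contributing chains lie in $U$. We may therefore multiply by a fixed smooth cutoff in each $y_i$, equal to $1$ on $U$ and compactly supported in $U'$.

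By Lemma 1, $V(p,\cdot)^j$ is $(\tau^2)^{jd/2}$ times a smooth function inside the future cone of $p$, and zero outside. For $j\ge K$ we have $jd/2>2Jn_F$. So $h$ is of class $C^{2Jn_F}$, with norm bounded uniformly in $p$ and $x$.

Now use
$$\bar D_1\cdots\bar D_n-\Delta_1\cdots\Delta_n=\sum_i\bar D_1\cdots\bar D_{i-1}(\bar D_i-\Delta_i)\Delta_{i+1}\cdots\Delta_n,$$
where each factor includes the restriction $y_i=y_{i-1}$. By Lemma 2, each factor loses at most $2J$ derivatives, uniformly in $\xi$. The difference in each summand also contributes $O(\xi^{2N-1})$. Hence
$$\langle O_F(x)\rangle=W_Fh(x)+O(\xi^{2N-1}).$$

By the binomial theorem, $h(y)-V(p,x)^L$ is divisible by $(V(p,x)-V(p,y))^{2n_F+1}$. The operator $W_F$ has order at most $2n_F$ and does not differentiate in $x$. Therefore $W_Fh(x)=V(p,x)^L\,W_F1(x)$, which proves Proposition 1. ∎

## Appendix C. Concentration

First fix $x$ and the anchors. Suppose $C$ has $k$ other elements, and add one more.

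Let $c_*=\max_i|c_i|$. By (4), $\omega(j)$ is the mean of $c_i$ when $i$ is binomial with parameters $(j,\epsilon)$. Thus
$$|\omega(j)|\le c_*,\qquad|\omega(j+1)-\omega(j)|\le2\epsilon c_* .$$

The prefactor in (10) equals $\xi^{-(d+2)n}\rho^{-(n+M)}$. At most $(n+M)k^{n+M-1}$ new tuples contain the added element. Each of the at most $k^{n+M}$ old tuples changes its weight by at most $2\epsilon c_*^n$, since the added element lies in at most one of its consecutive intervals. As $\epsilon=\xi^{-d}\rho^{-1}$, the total change in $O_F$ is at most
$$b(k)=\mathrm{const}\cdot\xi^{-A}\rho^{-1}(1+k/\rho)^{P}=\mathrm{const}\cdot\rho^{\gamma/2-1}(1+k/\rho)^{P},\tag{21}$$
where $P$ depends on $F$ and $N$ but not on $\rho$.

Except with probability $2e^{-c\rho^\gamma}$, the number of elements satisfies
$$|k-\rho\,\mathrm{vol}\,\Omega|\le\rho^{(1+\gamma)/2}.$$
Condition on such a $k$. The elements are then independent, and replacing one changes $O_F$ by at most $2b(k)$. Let $\mu_k$ be the conditional mean. McDiarmid's inequality [21] gives
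$$\Pr\big(|O_F-\mu_k|>\rho^{\gamma-1/2}\,\big|\,k\big)\le2\exp\Big(-\frac{2\rho^{2\gamma-1}}{4k\,b(k)^2}\Big)\le2e^{-c\rho^\gamma}.$$

Eq. (21) also gives $|\mu_{j+1}-\mu_j|\le b(j)$ for every $j$. Let $k'$ be Poisson with mean $\rho\,\mathrm{vol}\,\Omega$. Then
$$|\mu_k-\langle O_F\rangle|\le\big\langle|k-k'|\,b(k+k')\big\rangle=O\big(\rho^{(1+\gamma)/2}\rho^{\gamma/2-1}\big)=O(\rho^{\gamma-1/2}).$$
The bias in (11) is $O(\xi^{2N-1})=O(\rho^{-1/2})$, by the choice of $N$. This proves the estimate for fixed $x$ and anchors, with uniform constants.

Finally, apply the Mecke formula to $x$ and the anchors, summing over the finitely many ways in which anchors can coincide. The expected number of tuples violating the estimate is at most a fixed power of $\rho$ times $e^{-c\rho^\gamma}$. Decreasing $c$ absorbs this power and proves Theorem 3. ∎
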